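\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{\bf Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the density theorem\\ for disconnected minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'oka, Lo, Norin, Wu and Yepremyan proved that, for real $s,t\geq 1$, every non-null graph $G$ with $e(G)>(s+t+1)(v(G)-1)$ has vertex disjoint non-null subgraphs $G_1,G_2$ with
$$e(G_1)>s(v(G_1)-1)\qquad\text{and}\qquad e(G_2)>t(v(G_2)-1).$$
This is the main step in their bounds on the extremal function for disconnected minors. We give a short proof of a stronger statement, which replaces their fractional relaxation and two rounding stages by one averaging argument.

The same proof yields the theorem of Wang and Wu on vertex partitions with prescribed average degrees.
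\end{abstract}

\section{Introduction}

A graph with many edges has a long cycle, as the following classical result shows. (Graphs are finite and simple, and $v(G)$ and $e(G)$ count the vertices and the edges of $G$.)

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{thm:EG}
For every integer $l\geq 3$, a non-null graph $G$ with no cycle of length at least $l$ satisfies $e(G)\leq (l-1)(v(G)-1)/2$.
\end{thm}

The corresponding question for several disjoint cycles is conveniently stated in terms of minors. For a graph $H$ with $v(H)\geq 2$, the \emph{extremal function} $c(H)$ is the least real number such that $e(G)\leq c(H)v(G)$ for every graph $G$ with no $H$ minor (see Myers and Thomason~\cite{MT}). It exists by a theorem of Mader~\cite{Mader}, and it is non-negative. Cs\'oka, Lo, Norin, Wu and Yepremyan settled conjectures of Reed and Wood~\cite{RW} and of Harvey and Wood~\cite{HW} as follows.

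\begin{thm}[Cs\'oka et al.~\cite{CLNWY}]\label{thm:cycles}
If $H$ is a disjoint union of $k\geq 1$ cycles, then
$$c(H)\leq \frac{v(H)+k}{2}-1.$$
\end{thm}

Theorem~\ref{thm:cycles} is a consequence of Theorem~\ref{thm:EG} and the next inequality. It was proved in~\cite{CLNWY} for $2$-connected $H_1,\ldots,H_k$. The general case, conjectured by Qian (see~\cite{CLNWY}), is due to Wang and Wu~\cite{WW}.

\begin{thm}[\cite{CLNWY,WW}]\label{thm:union}
If $H$ is the disjoint union of graphs $H_1,\ldots,H_k$, each with at least two vertices, then
$$c(H)\leq c(H_1)+\ldots+c(H_k)+k-1.$$
\end{thm}

In both papers almost all of the work goes into splitting a dense graph into two dense pieces. The main theorem of~\cite{CLNWY} reads as follows.

\begin{thm}[Cs\'oka et al.~{\cite[Theorem 7]{CLNWY}}]\label{thm:CLNWY}
For all real $s,t\geq 1$, every non-null graph $G$ with $e(G)>(s+t+1)(v(G)-1)$ has vertex disjoint non-null subgraphs $G_1,G_2$ with $e(G_1)>s(v(G_1)-1)$ and $e(G_2)>t(v(G_2)-1)$.
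\end{thm}

Its proof in~\cite{CLNWY} starts with a fractional partition and rounds it until the fractional vertices form a clique. A second pair of objective functions is then used to round all but one of these vertices, and further estimates handle the last vertex and the case of a large clique. Wang and Wu refined this method to obtain the following analogue of Stiebitz's theorem on minimum degrees~\cite{Stiebitz}, which had been conjectured in~\cite{CLNWY}. For $X\subseteq V(G)$, we write $e(X)$ for the number of edges with both ends in $X$.

\begin{thm}[Wang and Wu~\cite{WW}]\label{thm:WW}
For all real $s,t>0$, the vertex set of every non-null graph $G$ with $e(G)\geq (s+t+1)v(G)$ has a partition into non-empty sets $A,B$ with $e(A)\geq s|A|$ and $e(B)\geq t|B|$.
\end{thm}

We are not aware of any other proof of either theorem. We give a short, self-contained proof of a statement which contains both.

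\begin{thm}\label{thm:main}
Let $\eps\in\{0,1\}$, let $s\geq 0$ and $t\geq\eps$ be real, and let $G$ be a graph with $v(G)>\eps$ and
\begin{equation}\label{e:hyp}
e(G)\geq (s+t+1)(v(G)-\eps).
\end{equation}
Then $V(G)$ has a partition $(A,B)$ such that
$$e(A)>s|A|,\qquad |B|>\eps\qquad\text{and}\qquad e(B)\geq t(|B|-\eps).$$
If \eqref{e:hyp} is strict, then the last inequality can be taken strict as well.
\end{thm}

The set $A$ is non-empty, since $e(A)>0$. Thus the case $\eps=0$ gives Theorem~\ref{thm:WW}. A graph as in Theorem~\ref{thm:CLNWY} has an edge, and so at least two vertices. Hence the strict case with $\eps=1$ gives Theorem~\ref{thm:CLNWY}, with $G_1=G[A]$ and $G_2=G[B]$. In addition, these subgraphs cover $V(G)$, the bound on $e(G_1)$ improves to $sv(G_1)$, and $s$ may be less than $1$.

The proof moves vertices from $A$ to $B$ one at a time. If densities are suitably normalized, then moving a random vertex preserves, on average, the property that the densities of $A$ and $B$ add up to at least the density of $G$. We stop once the density of $A$ is at most $s+1$.

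The ingredients have well-known precedents. Moving single vertices across an extremal partition is the method of Lov\'asz~\cite{Lovasz} and Stiebitz~\cite{Stiebitz}. Averaging the number of edges over vertex deletions goes back at least to Katona, Nemetz and Simonovits~\cite{KNS}, and repeated deletion is used to find one dense subgraph by Asahiro, Iwama, Tamaki and Tokuyama~\cite{AITT} and by Charikar~\cite{Charikar}. What appears to be new is the invariant~\eqref{e:B} below, which also controls the set of deleted vertices.

Section~\ref{sec:minors} recalls how Theorems~\ref{thm:cycles} and~\ref{thm:union} follow. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and uses no other result.

\section{Proof of Theorems~\ref{thm:cycles} and~\ref{thm:union}}\label{sec:minors}

These deductions are those of~\cite{CLNWY,WW}, and are included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
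By induction it is enough to treat $k=2$. Put $s=c(H_1)$ and $t=c(H_2)$, and suppose that $e(G)>(s+t+1)v(G)$. Theorem~\ref{thm:main} with $\eps=0$ gives a partition $(A,B)$ of $V(G)$ with $e(A)>s|A|$ and $e(B)>t|B|$. So $H_1$ is a minor of $G[A]$ and $H_2$ is a minor of $G[B]$, whence $H$ is a minor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let the cycles have lengths $l_1,\ldots,l_k$. Every cycle of length at least $l$ has a $C_l$ minor, so $c(C_l)\leq (l-1)/2$ by Theorem~\ref{thm:EG}. Now Theorem~\ref{thm:union} gives
\[
c(H)\leq\sum_{i=1}^k\frac{l_i-1}{2}+k-1=\frac{v(H)+k}{2}-1.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $d=e(G)/(v(G)-\eps)$, so that $d\geq s+t+1$. For $A\subseteq V(G)$ with $|A|\geq 2$, let
$$\rho(A)=\frac{e(A)}{|A|-1}.$$
Call a pair $(A,B)$ of complementary subsets of $V(G)$ \emph{good} if $|B|\geq\eps$ and
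\begin{align}
e(A)&>s|A|,\label{e:A}\\
e(B)&\geq (d-\rho(A))(|B|-\eps).\label{e:B}
\end{align}
A set $A$ satisfying \eqref{e:A} spans an edge, so $\rho(A)$ is defined.

\medskip
\noindent{\bf Claim 1:} If $|B|=\eps$ and $A=V(G)\setminus B$, then $(A,B)$ is good and $\rho(A)>s+1$.

\begin{proof}
We have $|A|\geq 1$ and $e(G)=d|A|$, and at most $\eps|A|$ edges meet $B$. Therefore
$$e(A)\geq (d-\eps)|A|\geq (s+1)|A|.$$
This gives \eqref{e:A} and $\rho(A)>s+1$. Both sides of \eqref{e:B} are zero.
\end{proof}

\noindent{\bf Claim 2:} If $(A,B)$ is good and $\rho(A)>s+1$, then $(A-u,B+u)$ is good for some $u\in A$.

\begin{proof}
Put $a=|A|$ and $b=|B|-\eps$, so that $e(G)=d(a+b)$. For every $u\in A$ we have
$$e(A-u)\geq e(A)-(a-1)>s(a-1).$$
Thus $A-u$ satisfies \eqref{e:A}, and in particular $a\geq 3$.

Now choose $u\in A$ uniformly at random. An edge inside $A$ avoids $u$ with probability $(a-2)/a$, so
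$$\E[\rho(A-u)]=\frac{\E[e(A-u)]}{a-2}=\frac{e(A)}{a}.$$
Each of the $e(G)-e(A)-e(B)$ edges between $A$ and $B$ contains $u$ with probability $1/a$. Using \eqref{e:B}, multiplied by $a-1$, we obtain
\begin{align*}
a\,\E[e(B+u)]&=(a-1)e(B)+e(G)-e(A)\\
&\geq \big(d(a-1)-e(A)\big)b+d(a+b)-e(A)\\
&=\big(da-e(A)\big)(b+1).
\end{align*}
Together, the last two displays give
$$\E\big[e(B+u)-(d-\rho(A-u))(b+1)\big]\geq 0.$$
Hence $(A-u,B+u)$ satisfies \eqref{e:B} for some $u\in A$.
\end{proof}

Good pairs exist by Claim 1. Choose one with $|A|$ minimum. Then $\rho(A)\leq s+1$ by Claim 2, and so $|B|>\eps$ by Claim 1. We have $e(A)>s|A|$ by \eqref{e:A}, while \eqref{e:B} gives
$$e(B)\geq (d-s-1)(|B|-\eps)\geq t(|B|-\eps).$$
If \eqref{e:hyp} is strict, then $d-s-1>t$ and the last inequality is strict. \qed

\section{Concluding remarks}

\subsubsection*{Finding the partition.}

The proof is a greedy algorithm. In Claim 2 one may take a vertex $u\in A$ maximizing $e(B+u)+(b+1)\rho(A-u)$, or equivalently maximizing
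$$\frac{|N(u)\cap B|}{|B|+1-\eps}-\frac{|N(u)\cap A|}{|A|-2},$$
where $N(u)$ is the set of neighbours of $u$. Starting from any set $B$ of size $\eps$ and repeating this step until $\rho(A)\leq s+1$ finds the partition in $O(v(G)^2)$ arithmetic operations. The rule for choosing $u$ involves neither $s$ nor $t$. So, for given $G$ and $\eps$, there is one ordering of $V(G)$ whose initial segments supply the set $B$ for all admissible $s$ and $t$.

\subsubsection*{Edge weights.}

The absence of parallel edges was used only to say that deleting a vertex from a set $X$ destroys at most $|X|-1$ edges. Theorem~\ref{thm:main} therefore holds, with the same proof, when the edges carry weights in $[0,1]$ and $e(\cdot)$ denotes total weight.

\end{document}
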